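\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}

\title[Border words and uniform enumeration]
{Border words and uniform subexponential enumeration of permutations
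avoiding $12\cdots d\oplus231$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the permutations of length at most $N$ that avoid
$12\cdots d\oplus231$ by one algorithm that takes both $N$ and $d$ as input.
Its running time is $e^{O(\sqrt N)}$ uniformly in $d$, and is polynomial both
when $d$ is bounded and when $N/d$ is bounded.  For $d\geq2$ it uses
$O(N^{\omega(d-1)+2+\varepsilon})$ arithmetic operations, where $\omega$ is
the exponent of matrix multiplication, and it stores $O(N^{2d-2})$ integers.
The previous bounds, due to \'Ulfarsson, were $O_d(N^{3d+1})$ and
$O_d(N^{2d})$.  For the pattern 12453 the storage falls from $N^4$ to $N^2$,
and the operation count falls from $N^7$ to $N^5\log^3N$ with schoolbook
matrix multiplication and to $N^{17/4+\varepsilon}$ with the recent bound
$\omega\leq9/4$.  The algorithm cuts a permutation along a lattice path,
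encodes one side by an oscillating tableau and the other by a stack, and
solves the resulting matrix equation modulo a prime power.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{occurrence} of a permutation $\sigma$ in a permutation $\pi$ is a
subsequence of $\pi$ whose entries are ordered like those of $\sigma$.  If
there is none, $\pi$ \emph{avoids} the pattern $\sigma$, and $\Av_n(\sigma)$
denotes the set of such $\pi$ of length $n$.  We study the patterns
\[
 \beta_d=12\cdots d\oplus231=12\cdots d\,(d+2)(d+3)(d+1),\qquad d\geq1,
\]
and the cost of computing the numbers $a_n^{(d)}=|\Av_n(\beta_d)|$.

B\'ona~\cite{Bona1997} found the generating function for $\beta_1=1342$, and
Bloom and Elizalde~\cite{BloomElizalde} rederived it from rook placements on
Ferrers boards.  The first polynomial-time algorithm for $\beta_2=12453$, and
for each later member of the family, is due to
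\'Ulfarsson~\cite[Theorem~1.1]{Ulfarsson}.  It computes
$a_0^{(d)},\ldots,a_N^{(d)}$ with $O_d(N^{3d+2})$ arithmetic operations on
$O_d(N^{2d+1})$ stored integers of $O(N\log N)$ bits.  A translation symmetry
\cite[Section~7]{Ulfarsson} improves these bounds to $O_d(N^{3d+1})$ and
$O_d(N^{2d})$, and we know of no better ones.  As that paper points out, the
bounds are not uniform in $d$.  Its kernel table has $\binom{N+d}{d+1}$ rows,
which is exponential in $N$ when $d$ is proportional to $N$.

The algorithm of \cite{Ulfarsson} reads a permutation from left to right and
keeps $d$ counts of unread values next to a stack.  We instead walk along the
lattice path determined by the entries whose longest increasing subsequence,
ending at the entry, has length exactly $d$.  The entries above the path are
governed by the same stack.  Those below it are described by a walk on
integer partitions with fewer than $d$ parts, and there are only
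$e^{O(\sqrt N)}$ partitions of size at most $N$, however large $d$ is.

To state the result, call $\theta\in(2,3]$ \emph{admissible} if, for some
$n_0\geq2$, a bilinear algorithm with rational coefficients multiplies
$n_0\times n_0$ matrices using at most $n_0^\theta$ products.  Let $P(N,r)$
be the number of partitions of size at most $N$ with at most $r$ parts.  Put
$S(N,1)=1$ and
\begin{equation}\label{eq:S}
 S(N,d)=\min\Bigl\{P(N,d-1),\ (N+1)^{2\lfloor N/(d-1)\rfloor+1}\Bigr\}
 \qquad(d\geq2).
\end{equation}
An \emph{arithmetic operation} is an addition, subtraction, multiplication,
comparison, or division with remainder of integers.  We assume $d\leq N$,
since otherwise $a_n^{(d)}=n!$ for all $n\leq N$.

\begin{theorem}\label{thm:main}
Fix an admissible $\theta$.  There is a deterministic algorithm that, given
$N\geq2$ and $1\leq d\leq N$, computes $a_0^{(d)},\ldots,a_N^{(d)}$ using
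\[
 O\bigl(S^\theta N^2\log^3N\bigr)\ \text{arithmetic operations}
 \quad\text{and}\quad
 O(S^2+N)\ \text{stored integers},
\]
where $S=S(N,d)$.  Each integer has $O(N\log N)$ bits.  None of the implied
constants depends on $d$.
\end{theorem}

\begin{corollary}\label{cor:main}
The algorithm satisfies the following bounds, with constants independent of
$d$.
\begin{enumerate}
\item[(a)] For $d\geq2$ it uses $O(N^{\theta(d-1)+2}\log^3N)$ arithmetic
 operations and $O(N^{2d-2})$ stored integers.
\item[(b)] Its bit complexity is $e^{O(\sqrt N)}$.
\item[(c)] Its bit complexity is $N^{O(\min\{d,\,N/d\})}$.  In particular,
 for every $\delta>0$ it runs in polynomial time on the range
 $d\geq\delta N$.
\end{enumerate}
\end{corollary}

The value $\theta=3$ is admissible, and so is every $\theta\in(\omega,3]$,
where $\omega$ is the exponent of matrix multiplication.  This exponent is
the same over $\Q$ and $\mathbb C$ \cite[Chapter~15]{BCS}.  It is less than
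$2.372$ by \cite{AlmanEtAl}, and at most $9/4$ by the recent preprint
\cite{OpenAI}, see also \cite[Theorem~3.6]{Li}.  Table~\ref{tab:bounds}
compares part (a) with the earlier bounds.  Fast matrix multiplication enters
only in its last row.  The storage bounds, the middle row, and parts (b) and
(c) hold without it.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lllll@{}}
\toprule
 & \multicolumn{2}{c}{$\beta_d$, $d\geq2$} & \multicolumn{2}{c}{$12453$}\\
 & operations & storage & operations & storage\\
\midrule
\cite[Section~7]{Ulfarsson} & $N^{3d+1}$ & $N^{2d}$ & $N^7$ & $N^4$\\
Theorem~\ref{thm:main}, $\theta=3$
 & $N^{3d-1}\log^3N$ & $N^{2d-2}$ & $N^5\log^3N$ & $N^2$\\
Theorem~\ref{thm:main}, $\theta$ near $9/4$
 & $N^{(9d-1)/4+\varepsilon}$ & $N^{2d-2}$ & $N^{17/4+\varepsilon}$ & $N^2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Upper bounds for fixed $d$ and $\varepsilon>0$, up to constant
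factors.  The integers have $O(N\log N)$ bits in every row.}
\label{tab:bounds}
\end{table}

Several ingredients are borrowed.  Splitting off a Ferrers board to handle a
direct sum is the method of Backelin, West, and Xin~\cite{BWX}, and for $d=1$
our decomposition is essentially that of \cite{BloomElizalde}.  The tableaux
come from Fomin's growth diagrams, in the form given by
Krattenthaler~\cite{Krattenthaler}.  The stack and its factorization into
kernels are those of \cite{Ulfarsson}, restated for matchings.  The solver
combines the logarithmic reduction of Latouche and
Ramaswami~\cite{LatoucheRamaswami} with Newton iteration and
divide-and-conquer lifting, both standard for power series
\cite{PSS,vanderHoeven}.  The use of matrix multiplication for context-free
problems goes back to Valiant~\cite{Valiant}.  Our contribution has three
parts.  We separate the stack from everything that depends on $d$
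(Proposition~\ref{prop:border}).  We represent the part that depends on $d$
in dimension at most $S(N,d)$ (Lemmas~\ref{lem:partition-model}
and~\ref{lem:durfee-model}).  Finally, we compute the first kernel without
tabulating the others (Proposition~\ref{prop:solve}).  We do not obtain a
bound polynomial in $N$ and $d$ together.

Section~\ref{sec:border} introduces the cut, and
Sections~\ref{sec:stack} and~\ref{sec:models} treat its upper and lower
sides.  Section~\ref{sec:solve} solves the kernel equation, and
Section~\ref{sec:algorithm} completes the proofs of Theorem~\ref{thm:main}
and Corollary~\ref{cor:main}.  Section~\ref{sec:outlook} shows that for fixed
$d$ the dimension of our representation is asymptotically the least possible.

\section{Levels, borders, and oscillating tableaux}\label{sec:border}

In this section we write $a_n^{(d)}$ as a sum over words of a product of two
weights, only one of which depends on $d$.  From now on $r=d-1$.

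Draw a permutation $\pi$ of length $n$ in the square $[0,n]^2$, with a dot in
the unit cell in column $i$ and row $\pi_i$.  Rows are numbered upwards.  The
\emph{level} of a dot is the greatest length of an increasing sequence of
dots that ends at it.  A dot is \emph{low}, \emph{critical}, or \emph{high}
according as its level is less than, equal to, or greater than $d$.  The
critical dots form a decreasing sequence, and a dot is high exactly when it
lies strictly northeast of a critical dot.  The $d$th dot of an occurrence of
$\beta_d$ has level at least $d$, so it lies weakly northeast of a critical
dot.  Hence
\begin{equation}\label{eq:criterion}
 \pi\text{ contains }\beta_d
 \iff
 \text{some critical dot has a $231$ strictly to its northeast.}
\end{equation}

A \emph{border} is a path from $(0,n)$ to $(n,0)$ with unit east and south
steps.  It has one east step for each column and one south step for each row.
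A cell is below the border if and only if the step of its column precedes the
step of its row.  A \emph{valley} is a south step followed at once by an east
step.  These two steps are the left and bottom sides of a \emph{valley cell}.
The cells above a border are those weakly northeast of a valley cell, and
every strictly decreasing sequence of cells, possibly empty, is the sequence
of valley cells of exactly one border.

The \emph{border of $\pi$} is the one whose valley cells hold the critical
dots.  The low dots lie below it and the other dots above it.  We record it
as the \emph{word of $\pi$}, writing
\begin{center}
\begin{tabular}{@{}cl@{}}
$\sV$ & for the two steps of a valley,\\
$\sU$ & for the east step in the column of a low dot,\\
$\sD$ & for the south step in the row of a low dot,\\
$\sA$ & for the south step in the row of a high dot,\\
$\sB$ & for the east step in the column of a high dot.
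\end{tabular}
\end{center}
A \emph{border word} is any word in these five letters in which no $\sD$ or
$\sA$ is immediately followed by $\sU$ or $\sB$.  The \emph{weight} $\|z\|$
of a word $z$ is its length with each $\sV$ counted twice.  We write $z^-$
for its subword of letters $\sU,\sD,\sV$ and $z^+$ for its subword of letters
$\sA,\sB$.

\begin{definition}[The two counts]\label{def:counts}
For a word $v=v_1\cdots v_k$ in $\sU,\sD,\sV$, let $\tau(v)$ be the number of
sequences $\varnothing=\lambda^0,\lambda^1,\ldots,\lambda^k=\varnothing$ of
partitions with at most $r$ parts that satisfy the following rules.  If
$v_i=\sU$, then $\lambda^i$ is $\lambda^{i-1}$ with a box added.  If
$v_i=\sD$, it is $\lambda^{i-1}$ with a box removed.  If $v_i=\sV$, then
$\lambda^i=\lambda^{i-1}$, and this partition has exactly $r$ nonzero parts.

A \emph{matching} of a word $w$ in $\sA,\sB$ is a partition of its positions
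into \emph{arcs} $(i,j)$ with $i<j$, $w_i=\sA$, and $w_j=\sB$.  Three arcs
$\alpha_k=(i_k,j_k)$, $k=1,2,3$, form a \emph{forbidden triple} if
\[
 i_1<i_2<i_3<j_2<j_1<j_3.
\]
Let $\rho(w)$ be the number of matchings of $w$ without a forbidden triple.
\end{definition}

We use the following form of the growth diagram correspondence
\cite[Theorems~1 and~2]{Krattenthaler}.  Fix a border.  The placements of
dots below it, with at most one dot in each row and column, are in bijection
with the labelings of its vertices by partitions such that both ends have
label $\varnothing$, each east step adds at most one box, and each south step
removes at most one box.  A step changes the label exactly when its column or
row holds a dot.  The number of parts of the label at a vertex is the
greatest length of an increasing sequence of dots in the rectangle southwest
of that vertex.  Our labels are the conjugates of those in
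\cite{Krattenthaler}.

\begin{proposition}[Border decomposition]\label{prop:border}
For all $d\geq1$ and $n\geq0$,
\begin{equation}\label{eq:border}
 a_n^{(d)}=\sum_z\tau(z^-)\,\rho(z^+),
\end{equation}
where $z$ ranges over the border words of weight $2n$.
\end{proposition}

\begin{proof}
We show that each summand counts the avoiders with word $z$.  Both quantities
vanish unless $z$ has equally many letters $\sU$ and $\sD$ and equally many
letters $\sA$ and $\sB$, so assume this.  Then $z$ describes a border in
$[0,n]^2$, and by the definition of a border word its valleys are exactly the
letters $\sV$.

A permutation with word $z$ consists of a dot in every valley cell, a
\emph{lower placement} of dots below the border that uses each $\sU$-column
and each $\sD$-row once, and an \emph{upper placement} of dots above the
border that uses each $\sA$-row and each $\sB$-column once.  Conversely, any
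two such placements, together with the valley dots, form a permutation.  Its
word is $z$ if and only if
\begin{enumerate}
\item[(i)] the lower placement has no increasing sequence of $r+1$ dots, and
\item[(ii)] it has an increasing sequence of $r$ dots southwest of the middle
 vertex of every valley.
\end{enumerate}
Indeed, (i) says that the dots below the border are low.  Given (i),
condition (ii) says that the valley dots are critical.  The upper dots are
then high, because each is strictly northeast of a valley dot.

Every increasing sequence in the lower placement lies southwest of some
vertex of the border.  Under the growth diagram correspondence, (i) therefore
says that all labels have at most $r$ parts.  The label changes exactly at
the letters $\sU$ and $\sD$, and (ii) then says that it has exactly $r$ parts
at every $\sV$.  So $\tau(z^-)$ lower placements satisfy (i) and (ii).

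The upper placements are the matchings of $z^+$, with a dot corresponding to
the arc from the step of its row to the step of its column.  A dot is
strictly northeast of a valley dot exactly when it is an upper dot whose arc
passes over the corresponding $\sV$ in $z$.  The border visits the rows from
top to bottom, so three arcs with $i_1<i_2<i_3$ give a $231$ exactly when
$j_2<j_1<j_3$.  Three such arcs pass over a common $\sV$ exactly when
$i_3<j_2$, since a path that takes a south step and later an east step has a
valley on the way.  By \eqref{eq:criterion}, the permutation avoids $\beta_d$
if and only if the matching has no forbidden triple.  This leaves $\rho(z^+)$
upper placements, whatever the lower placement is.
\end{proof}

\begin{example}[One border word]
Let $d=2$ and $\pi=3617425$.  The entries $3,1$ are low, the entries $6,4,2$
are critical, and the entries $7,5$ are high.  The word of $\pi$ is
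$z=\mathsf{UAVUBAVDVBD}$, of weight $14$.  Here $z^+=\mathsf{ABAB}$ and
$z^-=\mathsf{UVUVDVD}$, and the only sequence counted by $\tau(z^-)$ is
$\varnothing,(1),(1),(2),(2),(1),(1),\varnothing$.
\end{example}

\section{The stack and its kernels}\label{sec:stack}

We next find an equation for the numbers $\rho(w)$.  The two lemmas below are
the interval stack and the protected-tail factorization of
\cite[Section~2]{Ulfarsson}, in a form that does not involve $d$.  Similar
blocks of open arcs occur in Jel\'inek's work on matchings~\cite{Jelinek}.

A \emph{stack} is a finite list $(\ell_1,\ldots,\ell_k)$ of positive
integers.  The \emph{$\sA$-move} increases $\ell_1$ by one, or turns the
empty stack into $(1)$.  A nonempty stack also has one \emph{$\sB$-move} for
each pair $a,b\geq0$ with $a+b=\ell_1-1$.  This move replaces $\ell_1$ by
$a,b$ and discards zeros.  A \emph{run} is a sequence of consecutive moves,
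and its \emph{word} lists their types.

\begin{lemma}[Stack lemma]\label{lem:stack}
The number of runs with word $w$ from the empty stack to itself is $\rho(w)$.
\end{lemma}

\begin{proof}
Read a matching from left to right.  Keep the open arcs in a list, from
newest to oldest, divided into consecutive nonempty blocks.  A new arc joins
the first block, or creates it if the list is empty.  When an arc in the
first block closes, replace that block by its newer arcs and its older arcs,
as two blocks, and discard empty blocks.  If an arc outside the first block
closes, reject the matching.  The accepted matchings of $w$ correspond
bijectively to the runs in the statement, with $a$ and $b$ the sizes of the
two new blocks.  We show that a matching is accepted if and only if it has no
forbidden triple.

Let $\alpha_1,\alpha_2,\alpha_3$ be a forbidden triple, and suppose that the
matching has not been rejected by the time $\alpha_2$ has closed.  Then
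$\alpha_3$ is in an earlier block than $\alpha_1$.  Blocks never merge, so
closing $\alpha_1$ while $\alpha_3$ is open causes rejection.

Now suppose that there is no forbidden triple.  We claim that at every stage
each open arc will close before all arcs in later blocks.  This implies
acceptance.  When an arc $\alpha_2$ closes, each newly separated pair
consists of a newer arc $\alpha_3$ and an older arc $\alpha_1$.  If
$\alpha_1$ closed before $\alpha_3$, the three would form a forbidden triple.
When an arc $\alpha_3$ opens, let $\alpha_1$ be an arc outside the first
block, and choose an arc $\alpha_2$ that was already in the first block.  By
induction $\alpha_2$ closes before $\alpha_1$, so once more $\alpha_1$ cannot
close before $\alpha_3$.  The claim follows.
\end{proof}

Regard $\sA$ and $\sB$ as noncommuting variables.  For $\ell\geq1$, the
\emph{kernel} $K_\ell$ is the formal sum of the words of all runs that start
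at $(\ell)$ and stop on first reaching the empty stack.  Each of these words
has length at least $\ell$.  Put $K_0=1$.

\begin{lemma}[Kernel equation]\label{lem:kernel}
We have $\sum_w\rho(w)\,w=(1-\sA K_1)^{-1}$.  With a commuting variable $y$,
the series $K(y)=\sum_{\ell\geq1}K_\ell y^\ell$ satisfies
\begin{equation}\label{eq:kernel}
 K(y)=\sA\bigl(y^{-1}K(y)-K_1\bigr)+y\,\sB\bigl(1+K(y)\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
For the first identity, cut the runs of Lemma~\ref{lem:stack} at their visits
to the empty stack.  For the second, consider a run that empties the stack
$(a,b)$, where $a,b\geq1$.  Until the stack first has a single entry, the
moves neither change the last entry $b$ nor depend on it.  The run is
therefore a run of $K_a$ followed by a run of $K_b$, in a unique way.
Classifying the runs of $K_\ell$ by their first move gives
\[
 K_\ell=\sA K_{\ell+1}+\sB\sum_{a+b=\ell-1}K_aK_b\qquad(\ell\geq1).
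\]
Multiply by $y^\ell$ and sum over $\ell$.
\end{proof}

\section{Two models for the tableaux}\label{sec:models}

In this section we express $\tau$ through matrices of order at most $S(N,d)$
and substitute them into the kernel $K_1$.

\begin{definition}[Models]\label{def:model}
A \emph{model} for $(N,d)$ of \emph{dimension} $s$ consists of integer
$s\times s$ matrices $U,D,V$ and a standard basis column vector $\mathbf e$
such that
\[
 \mathbf e^{\mathsf T}\,v(U,D,V)\,\mathbf e=\tau(v)
\]
for every word $v$ in $\sU,\sD,\sV$ of weight at most $2N$.  Here $v(U,D,V)$
is the product of the matrices in the order of the letters of $v$.  We call
the row indices \emph{states}, and the index of $\mathbf e$ the
\emph{initial state}.
\end{definition}

\begin{lemma}[The partition model]\label{lem:partition-model}
There is a model of dimension $P(N,r)$.
\end{lemma}

\begin{proof}
The states are the partitions of size at most $N$ with at most $r$ parts, and
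the initial state is $\varnothing$.  Let $U,D,V$ be the adjacency matrices of
the three kinds of step in Definition~\ref{def:counts}.  A sequence of at
most $2N$ steps from $\varnothing$ to $\varnothing$ never exceeds size $N$.
\end{proof}

For large $r$ we can do better by postponing the addition of boxes.  The
\emph{Durfee rank} of a partition $\mu$ is $\rk\mu=|\{i:\mu_i\geq i\}|$.  We
use the standard description of partitions by exterior products.  Let
$r\geq1$, and let $\mathcal F$ be the $r$th exterior power of the free
abelian group with basis $x_0,x_1,\ldots$.  It has the basis
\[
 e_\mu=x_{\mu_1+r-1}\wedge x_{\mu_2+r-2}\wedge\cdots\wedge x_{\mu_r},
\]
indexed by the partitions with at most $r$ parts, and $\rk\mu$ is the number
of factors $x_i$ of $e_\mu$ with $i\geq r$.  Let $E_{ij}$ be the operator
that replaces a factor $x_j$ by $x_i$ and kills the products without that
factor.  These operators satisfy the commutation relations of matrix units,
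$[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj}$.  Put
\[
 \cU=\sum_{i\geq0}E_{i+1,i},\qquad
 \cD=\sum_{i\geq0}E_{i,i+1},\qquad
 \cV=1-E_{00}.
\]
Then $\cU$ adds a box in every way that keeps at most $r$ parts, $\cD$
removes a box in every way, and $\cV$ projects onto the partitions with
exactly $r$ parts.  Thus $\tau(v)$ is the coefficient of $e_\varnothing$
after the operators named by the letters of $v$ have been applied to
$e_\varnothing$ in turn.  With $E_{-1,j}=0$, the commutation relations give
\begin{equation}\label{eq:commutators}
 [\cD,\cU]=E_{00},\qquad
 [E_{k0},\cU]=-E_{k+1,0},\qquad
 [E_{ij},\cD]=E_{i,j+1}-E_{i-1,j}.
\end{equation}

\begin{lemma}[The Durfee model]\label{lem:durfee-model}
For $r\geq1$ there is a model of dimension at most
$(N+1)^{2\lfloor N/r\rfloor+1}$ whose entries have $O(N)$ bits.
\end{lemma}

\begin{proof}
Any two operators satisfy $XY^m=\sum_{k=0}^m\binom mkY^{m-k}X_k$, where
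$X_0=X$ and $X_{k+1}=[X_k,Y]$.  Together with \eqref{eq:commutators} this
gives
\begin{equation}\label{eq:rules}
\begin{aligned}
 \cU\,\cU^me_\mu&=\cU^{m+1}e_\mu,\\
 \cD\,\cU^me_\mu&=\cU^m\cD e_\mu
  +\sum_{k=0}^{m-1}(-1)^k\binom m{k+1}\cU^{m-1-k}E_{k0}e_\mu,\\
 \cV\,\cU^me_\mu&=\cU^me_\mu
  -\sum_{k=0}^{m}(-1)^k\binom mk\cU^{m-k}E_{k0}e_\mu.
\end{aligned}
\end{equation}
Here $E_{k0}e_\mu$ is either $0$ or $\pm e_\nu$.  In the second case
$|\nu|=|\mu|+k$, and $\rk\nu$ equals $\rk\mu+1$ if $k\geq r$ and $\rk\mu$
otherwise.

Read \eqref{eq:rules} as a system of transitions with integer coefficients
between pairs $(m,\mu)$, where $(m,\mu)$ stands for the vector $\cU^me_\mu$.
These vectors need not be independent.  The vector $\cU^me_\mu$ involves only
partitions of size $m+|\mu|$, so only the pair $(0,\varnothing)$ contributes
to the coefficient of $e_\varnothing$.  Hence $\tau(v)$ is the sum, over the
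transition sequences from $(0,\varnothing)$ to itself that follow $v$, of the
products of their coefficients.

The transitions for $\sU,\sD,\sV$ change $m+|\mu|$ by $1,-1,0$ respectively.
If $\|v\|\leq2N$, a sequence that returns to $(0,\varnothing)$ therefore has
at most $N$ transitions for $\sU$.  Each of these raises $m+r\rk\mu$ by one.
No other transition raises that quantity: removing a box does not increase
the rank, and a term with $E_{k0}$ increases it, by one, only when $k\geq r$,
in which case $m$ falls by at least $r$.  So all pairs in the sequence
satisfy
\[
 m+|\mu|\leq N\qquad\text{and}\qquad m+r\rk\mu\leq N.
\]
Take the pairs satisfying these inequalities as states, with initial state
$(0,\varnothing)$, and let $U,D,V$ be the matrices of coefficients, with rows
indexed by the source of a transition.  A partition of Durfee rank at most
$q=\lfloor N/r\rfloor$ is determined by the lengths of its first $q$ rows and
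first $q$ columns.  There are thus at most $(N+1)^{2q+1}$ states.  The bound
on the entries is clear from \eqref{eq:rules}.
\end{proof}

Given a model of dimension $s$, define matrices of order $2s$ over $\Z[[t]]$
by
\begin{equation}\label{eq:ZAB}
 Z=\begin{pmatrix}tU+t^2V&tD\\ t^2V&tD\end{pmatrix},\quad
 A=(I-Z)^{-1}\begin{pmatrix}0&tI\\0&tI\end{pmatrix},\quad
 B=(I-Z)^{-1}\begin{pmatrix}tI&0\\0&0\end{pmatrix}.
\end{equation}
Since $t$ divides $A$ and $B$, they can be substituted for $\sA$ and $\sB$ in
any formal series.

\begin{proposition}[Counting formula]\label{prop:formula}
For $0\leq n\leq N$, the number $a_n^{(d)}$ is the coefficient of $t^{2n}$ in
\begin{equation}\label{eq:f}
 f(t)=\begin{pmatrix}\mathbf e^{\mathsf T}&0\end{pmatrix}
 \bigl(I-A\,K_1(A,B)\bigr)^{-1}(I-Z)^{-1}
 \begin{pmatrix}\mathbf e\\ \mathbf e\end{pmatrix}\in\Z[[t]].
\end{equation}
\end{proposition}

\begin{proof}
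Assign to $\sU,\sD,\sV,\sA,\sB$, in this order, the matrices
\[
 \begin{pmatrix}tU&0\\0&0\end{pmatrix},\quad
 \begin{pmatrix}0&tD\\0&tD\end{pmatrix},\quad
 \begin{pmatrix}t^2V&0\\t^2V&0\end{pmatrix},\quad
 \begin{pmatrix}0&tI\\0&tI\end{pmatrix},\quad
 \begin{pmatrix}tI&0\\0&0\end{pmatrix}.
\]
The second block records that the previous letter was $\sD$ or $\sA$, and the
letters $\sU$ and $\sB$ annihilate it.  Place the product along a word $z$
between the two outer vectors of \eqref{eq:f}.  The result is
$t^{\|z\|}\mathbf e^{\mathsf T}z^-(U,D,V)\mathbf e$ if $z$ is a border word,
and $0$ otherwise.  The first three matrices add up to $Z$, so the products
along all words $z$ with $z^+=w$ add up to $w(A,B)(I-Z)^{-1}$.  Multiply by
$\rho(w)$, sum over $w$, and apply Lemma~\ref{lem:kernel}.  This gives
\[
 f(t)=\sum_{z\text{ a border word}}t^{\|z\|}\,
 \mathbf e^{\mathsf T}z^-(U,D,V)\mathbf e\;\rho(z^+),
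\]
and Proposition~\ref{prop:border} finishes the proof.
\end{proof}

\begin{example}[The case $d=1$]
Here $s=1$, $U=D=0$, and $V=1$.  A border word with $z^+=w$ and
$\tau(z^-)\neq0$ arises from $w$ by inserting letters $\sV$, at least one
inside each factor $\sA\sB$.  With $x=t^2$, a word $w$ of length $2m$ with
$k$ such factors contributes $\rho(w)x^{m+k}(1-x)^{-2m-1}$.  Thus
\begin{align*}
 f&=\frac1{1-x}+\frac{x^2}{(1-x)^3}+\frac{2x^3+x^4}{(1-x)^5}
  +\frac{5x^4+8x^5}{(1-x)^7}+14x^5+O(x^6)\\
 &=1+x+2x^2+6x^3+23x^4+103x^5+O(x^6),
\end{align*}
in agreement with the known counts for $1342$.
\end{example}

\section{Solving the kernel equation modulo a prime power}\label{sec:solve}

Formula \eqref{eq:f} needs only the kernel $K_1$.  In this section we
characterize $K_1$ as a fixed point and compute it without storing the other
kernels.

Let $M\geq2$ be a power of two and let $p>2M$ be a prime.  Let $A$ and $B$ be
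matrices of order $2s$, given modulo $p^M$ and divisible by $p$.  Then
$K_1(A,B)$ is a finite sum modulo $p^M$.  A \emph{matrix operation} is a
product of two matrices of order $2s$ modulo a power of $p$, or one
arithmetic operation applied to every entry.

\subsection{A fixed-point equation}

Replace $K_1$ in \eqref{eq:kernel} by a third noncommuting variable $W$:
\begin{equation}\label{eq:J}
 J=\sA\bigl(y^{-1}J-W\bigr)+y\,\sB(1+J)^2.
\end{equation}
Call the number of letters $\sA$ and $\sB$ in a monomial its \emph{order}.
Equation \eqref{eq:J} determines the terms of $J$ of each order from those of
smaller order.  So it has a unique formal solution $J$, with integer
coefficients and finitely many terms of each order.  There is no term of
order $0$, and in a term of order $k$ the exponent of $y$ lies between $-k$
and $k$.  Negative exponents do occur.

Let $\Phi(W)$ be the coefficient of $y^1$ in $J$.  Let $\Phi'_W(X)$ be
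obtained from $\Phi(W)$ by replacing one occurrence of $W$ by $X$ in all
possible ways and summing.  From now on we substitute $A,B$ for $\sA,\sB$ and
matrices for $W,X$.  Terms of order at least $m$ then vanish modulo $p^m$.
The map $\Phi'_W$ is linear, and for all moduli up to $p^M$ we have
\begin{gather}
 W\equiv\widetilde W\pmod{p^k}\ \Longrightarrow\
 \Phi(W)\equiv\Phi(\widetilde W)\pmod{p^{k+1}},\label{eq:contract}\\
 \Phi(W)\equiv\Phi'_W(X)\equiv0\pmod p,\label{eq:small}\\
 \Phi(W+p^kX)\equiv\Phi(W)+p^k\Phi'_W(X)\pmod{p^{2k}}.\label{eq:taylor}
\end{gather}
The first two hold because every term has positive order, and the third
follows by expanding each monomial.

\begin{lemma}[Fixed point]\label{lem:fixed}
For $1\leq m\leq M$, a matrix $W$ satisfies $W\equiv\Phi(W)\pmod{p^m}$ if and
only if $W\equiv K_1(A,B)\pmod{p^m}$.
\end{lemma}

\begin{proof}
With $W=K_1$, equation \eqref{eq:J} still has a unique formal solution, and
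by \eqref{eq:kernel} this solution is $K(y)$.  Hence $\Phi(K_1)=K_1$.  Two
fixed points modulo $p^m$ agree modulo $p^k$ for $k=0,1,\ldots,m$, by
\eqref{eq:contract} and induction.
\end{proof}

\subsection{Evaluation by logarithmic reduction}

Let $m\leq M$ be a power of two.  Modulo $p^m$, the product $y^mJ$ is a
polynomial in $y$ of degree less than $2m$.  The integers $1,\ldots,2m$ and
their nonzero differences are units modulo $p$, so Lagrange interpolation
gives
\begin{equation}\label{eq:weights}
 \Phi(W)\equiv\sum_{j=1}^{2m}c_{m,j}\,J|_{y=j}\pmod{p^m},\qquad
 c_{m,j}=j^m\,[y^{m+1}]\prod_{\substack{1\leq i\leq2m\\ i\neq j}}
 \frac{y-i}{j-i}.
\end{equation}
We compute the $O(M)$ scalars $c_{m,j}$ modulo $p^M$ once, for all powers of
two $m\leq M$.  This takes $O(M^2)$ arithmetic operations and $O(M)$ stored
integers: invert $1,\ldots,2M$ by Euclid's algorithm, expand
$\prod_{i\leq2m}(y-i)$, and divide it by each $y-j$ in turn.

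\begin{lemma}[Evaluation]\label{lem:evaluate}
Let $m\leq M$ be a power of two.  Given $W$ and $X$, the matrices $\Phi(W)$
and $\Phi'_W(X)$ can be computed modulo $p^m$ with $O(m\log^2(2m))$ matrix
operations and $O(1)$ auxiliary matrices.
\end{lemma}

\begin{proof}
We work modulo $p^m$.  If $p$ divides a matrix $H$, then
$(I-H)^{-1}=\prod_{2^i<m}(I+H^{2^i})$, which costs $O(\log 2m)$ matrix
operations.  Every matrix inverse below has this form.

Fix $j$ and write $L=J|_{y=j}$.  Equation \eqref{eq:J} becomes
$L=F_0+G_0L^2$, where
\[
 F_0=(I-j^{-1}A-2jB)^{-1}(jB-AW),\qquad
 G_0=(I-j^{-1}A-2jB)^{-1}jB.
\]
The matrices $L,F_0,G_0$ are divisible by $p$.  We apply the reduction of
\cite{LatoucheRamaswami}.  If $Y=F+GY^2$, then multiplication on the right by
$Y$ and by $Y^2$ gives $Y^2=FY+GY^3$ and $Y^3=FY^2+GY^4$.  Substituting for
$Y$ and $Y^3$ in the first of these, we find
\[
 Y^2=F^2+(FG+GF)Y^2+G^2Y^4.
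\]
Therefore $L^{2^i}=F_i+G_iL^{2^{i+1}}$ for all $i\geq0$, where
\[
 F_{i+1}=(I-F_iG_i-G_iF_i)^{-1}F_i^2,\qquad
 G_{i+1}=(I-F_iG_i-G_iF_i)^{-1}G_i^2.
\]
Since $L^m=0$, repeated substitution gives
\[
 L=\sum_{2^i<m}G_0G_1\cdots G_{i-1}F_i.
\]
With a running sum and a running product, this takes $O(\log^2(2m))$ matrix
operations and $O(1)$ matrices.  We accumulate \eqref{eq:weights} one value
of $j$ at a time to obtain $\Phi(W)$.

The same computation is valid for matrices over
$(\Z/p^m\Z)[\eta]/(\eta^2)$, at a constant multiple of the cost.  Applied to
$W+\eta X$, it returns $\Phi(W)+\eta\,\Phi'_W(X)$.
\end{proof}

\subsection{Lifting}

Iterating $\Phi$ gains one power of $p$ at a time and would need about $M^2$
matrix operations.  We save a further factor of almost $M$ by making most
evaluations at low precision, where \eqref{eq:weights} has few terms.

\begin{proposition}[Computing the first kernel]\label{prop:solve}
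Given the scalars $c_{m,j}$, the matrix $K_1(A,B)$ can be computed modulo
$p^M$ with $O(M\log^3M)$ matrix operations and $O(s^2+M)$ stored integers of
$O(M\log p)$ bits.
\end{proposition}

\begin{proof}
We first solve the linear congruence
\begin{equation}\label{eq:linear}
 X\equiv Y+\Phi'_W(X)\pmod{p^k}
\end{equation}
for given $W$ and $Y$ and a power of two $k\leq M$.  For $k=1$ take $X=Y$, by
\eqref{eq:small}.  For $k>1$, find recursively a solution $X_0$ modulo
$p^{k/2}$.  One evaluation modulo $p^k$ gives a matrix $Y_1$ with
\[
 Y+\Phi'_W(X_0)-X_0\equiv p^{k/2}Y_1\pmod{p^k}.
\]
Find recursively $X_1$ with $X_1\equiv Y_1+\Phi'_W(X_1)\pmod{p^{k/2}}$.  By
linearity, $X_0+p^{k/2}X_1$ solves \eqref{eq:linear}.  By
Lemma~\ref{lem:evaluate}, the number $T(k)$ of matrix operations satisfies
$T(k)\leq2T(k/2)+O(k\log^2(2k))$, so $T(k)=O(k\log^3(2k))$.

Now start from $W=0$, which is a fixed point of $\Phi$ modulo $p$.  Given a
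fixed point $W$ modulo $p^k$, compute $Y$ with
$\Phi(W)-W\equiv p^kY\pmod{p^{2k}}$, and solve \eqref{eq:linear}.  By
\eqref{eq:taylor}, the matrix $W+p^kX$ is a fixed point modulo $p^{2k}$.
Doing this for $k=1,2,4,\ldots,M/2$ takes $O(M\log^3M)$ matrix operations.
The result is $K_1(A,B)$ by Lemma~\ref{lem:fixed}.

Apart from the scalars, the counters, and $O(1)$ matrices, we store only the
data of the pending recursive calls.  These calls share $W$, and their
parameters $k$ are distinct powers of two.  Each keeps the two matrices $Y$
and $X_0$ modulo $p^k$.  For each matrix position, we pack the pending
entries into the base-$p$ digits of one integer less than $p^{4M}$.  Packing
and unpacking cost $O(1)$ matrix operations per call, and all the pending
matrices then occupy $O(s^2)$ integers.
\end{proof}

\section{The uniform algorithm and its complexity}\label{sec:algorithm}

We now evaluate the series \eqref{eq:f} at multiples of a prime, one at a
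time, and recover its coefficients by interpolation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a bilinear algorithm that shows $\theta$ to be admissible.  Let $M$ be
the power of two with $3N<M\leq6N$.  Let $p$ be the least prime that exceeds
both $2M$ and the denominators of the coefficients of the bilinear algorithm.
By Bertrand's postulate $p=O(N)$, so trial division finds $p$ in $O(N^2)$
operations, and residues modulo $p^M$ have $O(N\log N)$ bits.  The bilinear
algorithm is valid modulo every power of $p$.  Applied recursively, one
product at a time, it multiplies matrices of order $2s$ with $O(s^\theta)$
arithmetic operations and $O(s^2)$ stored integers.

\emph{Model phase.}
Compute $P(N,r)$ by the usual recurrence, with $O(N^2)$ operations and $O(N)$
storage.  Choose the model of Lemma~\ref{lem:partition-model} or of
Lemma~\ref{lem:durfee-model} according to which term attains the minimum in
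\eqref{eq:S}, taking the former when $d=1$.  List the states reachable from
the initial state, and discard the others.  This leaves a model of dimension
$s\leq S$.  A state can be coded by one integer of $O(N\log N)$ bits.  It has
$O(N)$ transitions, and the target and coefficient of each can be formed in
$O(N)$ operations and located in the list with $O(S)$ comparisons.  The phase
therefore takes $O(SN^2+S^2N)$ operations and $O(S^2+N)$ stored integers.

\emph{Evaluation phase.}
For $j=1,\ldots,M$, the substitution $t=pj$ is a ring homomorphism
$\Z[[t]]\to\Z/p^M\Z$.  It sends the matrices $Z,A,B$ of \eqref{eq:ZAB} to
matrices divisible by $p$.  Compute their images, then $K_1(A,B)$ by
Proposition~\ref{prop:solve}, and then $f(pj)$ by \eqref{eq:f}.  The inverses
are computed as in the proof of Lemma~\ref{lem:evaluate}.  Only the residue
$f(pj)$ is kept for later use.  The phase takes $O(M^2\log^3M)$ matrix
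operations, and hence $O(S^\theta N^2\log^3N)$ arithmetic operations, with
$O(S^2+N)$ stored integers.

\emph{Interpolation phase.}
Modulo $p^M$, the series $f(py)$ is a polynomial in $y$ of degree less than
$M$.  We know its values at $1,\ldots,M$, and the nonzero differences of
these points are units.  Lagrange interpolation gives its coefficients with
$O(M^2)$ operations and $O(M)$ stored integers.  For $n\leq N$, the
coefficient of $y^{2n}$ is $p^{2n}a_n^{(d)}$ modulo $p^M$, by
Proposition~\ref{prop:formula}.  Since $a_n^{(d)}\leq N!<p^N$, we have
\[
 0\leq p^{2n}a_n^{(d)}<p^{3N}<p^M.
\]
Dividing the least nonnegative residue by $p^{2n}$ therefore gives
$a_n^{(d)}$ exactly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $r\geq1$ and $N\geq2$ we have
\[
 P(N,r)\leq\binom{N+r}{r}=(N+1)\prod_{i=2}^r\Bigl(1+\frac Ni\Bigr)\leq2N^r,
\]
which gives (a).  For every $u>0$, the generating function of all partitions
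gives
\[
 \log P(N,r)\leq Nu-\sum_{k\geq1}\log(1-e^{-ku})
 =Nu+\sum_{j\geq1}\frac1{j(e^{ju}-1)}\leq Nu+\frac{\pi^2}{6u}.
\]
With $u=\pi/\sqrt{6N}$ we obtain $S\leq e^{\pi\sqrt{2N/3}}$.  Each arithmetic
operation costs $N^{O(1)}$ bit operations, and each memory access costs
$(SN)^{O(1)}$, so (b) follows.  For $d\geq2$ we have both $S\leq2N^{d-1}$ and
$S\leq(N+1)^{4N/d+1}$, while $S=1$ for $d=1$.  This proves (c).
\end{proof}

\section{Consequences and open questions}\label{sec:outlook}

The bounds hold for every pattern with the same counting sequence as
$\beta_d$.  These include the images of $\beta_d$ under reverse, complement,
and inverse, and the pattern $d\cdots21\oplus231$ \cite{BWX}.  Running the
algorithm once for each $d\leq N$ gives the whole array of numbers
$a_n^{(d)}$ with $n\leq N$ in time $e^{O(\sqrt N)}$.

For increasing patterns, Gessel's determinant~\cite{Gessel} yields the counts
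in time polynomial in the lengths of both the permutation and the pattern.
Corollary~\ref{cor:main} gives such a bound for $\beta_d$ only at the two
ends of the range of $d$.  The next result shows that a better choice of
model cannot fill the gap.

\begin{proposition}[Size of a model]\label{prop:lower}
Let $r=d-1\geq1$ and $N\geq r(r+1)$.  Every model for $(N,d)$ has dimension
at least $P(N-r(r+1),r)$.
\end{proposition}

\begin{proof}
For a word $v$ in $\sU,\sD$ of length at most $N$, let $\xi_v\in\mathcal F$
be the result of applying the operators named by its letters to
$e_\varnothing$ in turn.  Let $v^*$ be the reverse of $v$ with $\sU$ and
$\sD$ exchanged.  If the $e_\mu$ are declared orthonormal, then
$\tau(uv^*)=\langle\xi_u,\xi_v\rangle$ for any two such words $u,v$.  A model
of dimension $s$ factors this Gram matrix through $\Q^s$, so $s$ is at least
the dimension of the span of the vectors $\xi_v$.

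By \eqref{eq:commutators} and induction, first on $i$ for $j=0$ and then on
$j$, the operator $E_{ij}$ is a noncommutative polynomial in $\cU,\cD$ of
degree at most $i+j+2$.  Up to sign, $e_\mu$ is obtained from $e_\varnothing$
by a product of operators $E_{ij}$ with $j<r\leq i$, in which the indices $j$
are distinct and the differences $i-j$ add up to $|\mu|$.  The degree of this
product is at most
\[
 |\mu|+\sum_{j=0}^{r-1}(2j+2)=|\mu|+r(r+1).
\]
So the span contains every $e_\mu$ with $|\mu|\leq N-r(r+1)$.
\end{proof}

For fixed $r$ we have $P(N,r)\sim N^r/(r!)^2$, so the partition model has the
least possible dimension up to a factor $1+o(1)$.  For
$r=\lfloor\sqrt{N/3}\rfloor$, the partitions inside an $r\times r$ square
show that every model has dimension at least
$\binom{2r}{r}=e^{\Omega(\sqrt N)}$.  These are limits on models in the sense
of Definition~\ref{def:model}, and not lower bounds for the counting problem.
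It remains open whether $a_n^{(d)}$ can be computed in time polynomial in $n$
and $d$, or even in time $g(d)\,n^{c}$ for some function $g$ and an absolute
constant $c$.

\end{document}
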